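\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\dec{\mathrm{dec}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theor}[defin]{Theorem}
\newtheorem{lemm}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[defin]{Remark}
\newtheorem{example}[defin]{Example}

\begin{document}

\title{On the complexity of the Bogomolov multiplier\\ and of the Grunwald problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For more than a century, Noether's problem has been a meeting point of invariant theory and inverse Galois theory. Given a group $G$ of permutations of $n$ variables, it asks whether the field of $G$-invariant rational functions is purely transcendental. The first counterexamples over $\CC$ were found by Saltman (\cite{Sal}), using the unramified Brauer group. Bogomolov (\cite{Bog}) then identified this obstruction with
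\[ B_0(G) = \ker\Big(H^2(G,\QQ/\ZZ) \longrightarrow \prod_{A \subseteq G \text{ abelian}} H^2(A,\QQ/\ZZ)\Big),\]
now called the \textit{Bogomolov multiplier} of $G$.

Much work has gone into finding the groups for which it vanishes. It is zero for the finite simple groups (\cite{Kun}), and the groups of order $p^5$ for which it is not zero have a description which is uniform in the odd prime $p$ (\cite{HKK}). For solvable groups there are algorithms of Moravec (\cite{Mor}) and Jezernik--Moravec (\cite{JM}). They rely on a search through commuting pairs, which can be exponentially long compared with the description of the group. This leaves the problem of finding an efficient criterion for the vanishing of $B_0(G)$, or of showing that there is none. To our knowledge no lower bound was known.

The same problem arises on the arithmetic side. One says that $G$ has the \textit{Grunwald property} over a number field $k$ if it occurs as a Galois group over $k$ with arbitrarily prescribed behaviour at finitely many places (see Definition \ref{defin:grunwald}). For abelian groups, the exceptions are given by a simple rule due to Wang (\cite{Wang}). For $p$-groups there is no exception when $\mu_p \not\subset k$, by a theorem of Neukirch (\cite{Neu}). When $\mu_p \subset k$, Demarche, Lucchini Arteche and Neftin (\cite{DLN}) found exceptions caused by $B_0(G)$. Harpaz and Wittenberg (\cite{HW}) proved that the Brauer--Manin obstruction accounts for all exceptions among supersolvable groups, and Lagarde (\cite{Lag}) deduced that the problem is decidable for these groups.

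In this article we show that neither question has an efficient criterion unless $\mathrm{P}=\mathrm{NP}$, already for groups of class two. Fix a prime $p$, and let $\mathcal C_p$ be the class of finite $p$-groups $G$ such that $[G,G]$ is central and $G/[G,G]$ is killed by $p$. Groups are given by generating permutations.

\begin{theor}
\label{thm:main}
\begin{enumerate}
\item Deciding whether a group $G \in \mathcal C_p$ satisfies $B_0(G) = 0$ is $\mathrm{NP}$-complete.
\item For every number field $k$ containing $\mu_p$, deciding whether a group $G \in \mathcal C_p$ has the Grunwald property over $k$ is both $\mathrm{NP}$-hard and $\mathrm{coNP}$-hard.
\end{enumerate}
Both statements remain true for the groups whose orbits have at most $p^3$ elements.
\end{theor}

This comes from an exact computation for one family of groups. Let $C \subseteq \FF_p^m$ be a subspace on which no coordinate vanishes identically. Its \textit{critical exponent} $c(C)$, in the sense of Crapo and Rota (\cite{CR}), is the least number of vectors of $C$ whose supports cover $\{1,\dots,m\}$. We attach to $C$ a group $G_C \in \mathcal C_p$ (see Definition \ref{defin:GC}), and we prove the following.

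\begin{theor}
\label{thm:code}
One has $B_0(G_C) = 0$ if $c(C) \leq 2$, and $B_0(G_C) \simeq \ZZ/p\ZZ$ otherwise. Over a number field $k$ containing $\mu_p$, the Grunwald property fails for $G_C$ if and only if
\[ 3 \leq c(C) \leq 2 + \max_{v | p}\, [k_v:\QQ_p].\]
\end{theor}

For example, a bridgeless cubic graph defines a $2$-group, which has the Grunwald property over $\QQ$ exactly when the graph is $3$-edge-colourable. The four colour theorem is thus equivalent to a statement of Grunwald--Wang type, and also to the vanishing of a family of unramified Brauer groups (see Corollary \ref{cor:snark}).

One may next ask how the multiplier varies with $p$, and whether it can be computed for infinite nilpotent groups, for which Moravec defined a homological version $\widetilde B_0$ (see Definition \ref{defin:B0}). We show that it can record the solubility of any system of polynomial equations.

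\begin{theor}
\label{thm:universal}
Let $Y$ be an affine scheme of finite type over $\ZZ$. One can construct a unipotent group scheme $G_Y$ over $\ZZ$, of class two, such that for every prime $p$,
\[ B_0(G_Y(\FF_p)) \simeq \begin{cases} 0 & \text{if } Y(\FF_p) \neq \emptyset,\\ \ZZ/p\ZZ & \text{if } Y(\FF_p) = \emptyset,\end{cases}\]
and such that $\widetilde B_0(G_Y(\ZZ))$ is finite if and only if $Y(\QQ) \neq \emptyset$.

Moreover, there is an algorithm computing $\widetilde B_0$ for the finitely generated groups of class two with torsion-free abelianization if and only if Hilbert's tenth problem over $\QQ$ is decidable.
\end{theor}

These results concern the Brauer obstruction to Noether's problem. We do not know whether the field of invariants of $G_C$ is rational when $c(C) \leq 2$, so we do not prove that Noether's problem itself is $\mathrm{NP}$-hard.

Some of the ideas used here have appeared elsewhere. Making a symbol unramified by imposing relations between symbols goes back to \cite{Sal} and to Colliot-Th\'el\`ene--Ojanguren (\cite{CTO}). Equations have been encoded in groups of class two by du Sautoy (\cite{dS}) to study zeta functions, and by Roman'kov (\cite{Rom}) to prove undecidability results. It is also known that finding a matrix of small rank in a linear family is hard (\cite{BFS}). Here one has to control the span of \textit{all} the elements of rank two in a space of alternating tensors. Our groups are built so that the obvious ones span exactly a hyperplane.

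\section{Case of a linear code}

\subsection{Groups of class two}

Two commuting elements $g,h$ of a group $G$ define a morphism $\ZZ^2 \to G$. We write $g \star h \in H_2(G,\ZZ)$ for the image of the standard generator of $H_2(\ZZ^2,\ZZ)$. If $A$ is abelian, the map $g \wedge h \mapsto g \star h$ is an isomorphism $\wedge^2 A \simeq H_2(A,\ZZ)$.

\begin{defin}[\cite{Mor}]
\label{defin:B0}
Let $\widetilde B_0(G)$ be the quotient of $H_2(G,\ZZ)$ by the subgroup generated by the classes $g \star h$.
\end{defin}

Since $H^2(G,\QQ/\ZZ) = \Hom(H_2(G,\ZZ),\QQ/\ZZ)$, the groups $B_0(G)$ and $\widetilde B_0(G)$ are dual to each other when $G$ is finite.

Assume that $W = [G,G]$ is central, and let $V = G/W$. The commutator induces a surjection $\omega : \wedge^2 V \to W$. Let $S$ be its kernel, and let $S_{\dec}$ be the subgroup generated by the elements of $S$ which are \textit{decomposable}, that is, of the form $v \wedge v'$. The following formula is due to Bogomolov for finite groups (see also \cite{Mor}). We recall the argument.

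\begin{prop}
\label{prop:formula}
One has $\widetilde B_0(G) \simeq S/S_{\dec}$.
\end{prop}

\begin{proof}
The exact sequence of Ganea (\cite{Gan}) for the central subgroup $W$ reads
\[ V \otimes W \longrightarrow H_2(G,\ZZ) \longrightarrow \wedge^2 V \longrightarrow W \longrightarrow 0.\]
Up to signs, the first map is $g \otimes w \mapsto g \star w$ and the third one is $\omega$. Thus $H_2(G,\ZZ)$ surjects onto $S$, and the kernel is generated by classes $g \star h$. The image of $g \star h$ in $S$ is $\bar g \wedge \bar h$, where the bar denotes the class in $V$. Finally, two elements $g,h$ of $G$ commute if and only if $\bar g \wedge \bar h \in S$.
\end{proof}

Conversely, let $V,W$ be abelian groups and let $\beta : V \times V \to W$ be bilinear. We denote by $G(\beta)$ the set $V \times W$ with the group law
\[ (v,w)(v',w') = (v+v',\,w+w'+\beta(v,v')).\]
The subgroup $W$ is central, and the commutator is given by $\omega(v \wedge v') = \beta(v,v') - \beta(v',v)$. If $\omega$ is surjective, then $W$ is the derived subgroup and the proposition applies.

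\subsection{Definition of the groups}

By a \textit{code} we mean a subspace $C \subseteq \FF_p^m$, with $m \geq 1$, on which no coordinate vanishes identically. Let $H$ be an $\FF_p$-vector space of finite dimension. After choosing a basis of $H$, an element of $C \otimes H \subseteq H^m$ is a family of $\dim H$ vectors of $C$. Hence
\begin{equation}
\label{eq:critical}
c(C) \leq \dim H \iff \text{some element of } C \otimes H \text{ has its $m$ coordinates all nonzero.}
\end{equation}

\begin{defin}
\label{defin:GC}
Let $V = \FF_p \oplus \FF_p \oplus C \oplus \FF_p^m$, with elements written $v = (x,y,u,t)$, and let $W = \FF_p^m$. We set $G_C = G(\beta)$, where
\[ \beta(v,v')_i = xy' - u_i t'_i, \qquad 1 \leq i \leq m.\]
\end{defin}

We write $e,f$ for the basis vectors of the first two summands of $V$, and $\varepsilon_1,\dots,\varepsilon_m$ for those of the last one.

\begin{prop}
\label{prop:perm}
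The group $G_C$ belongs to $\mathcal C_p$. It acts faithfully on a set made of $m$ orbits with $p^3$ elements each. Generating permutations can be computed in polynomial time from a spanning family of $C$.
\end{prop}

\begin{proof}
For $u \in C$, the vector $\omega(u \wedge \varepsilon_i)$ is $-u_i$ times the $i$-th basis vector of $W$. Thus $\omega$ is surjective and $G_C \in \mathcal C_p$.

Let $E$ be the group obtained for $m = 1$ and $C = \FF_p$. It has order $p^5$, and its centre is $W = \FF_p$ because $\omega$ is nondegenerate. The elements with $y = t = w = 0$ form a subgroup of order $p^2$ which meets the centre trivially. This subgroup therefore contains no nontrivial normal subgroup, and $E$ acts faithfully on its $p^3$ cosets. For a general code, the $m$ maps
\[ (x,y,u,t;w) \longmapsto (x,y,u_i,t_i;w_i)\]
are surjective morphisms $G_C \to E$, and together they embed $G_C$ in $E^m$. As generators one takes the images of a basis of $V$ and of a basis of $W$.
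\end{proof}

\subsection{Computation of the multiplier}

\begin{prop}
\label{prop:B0code}
The group $B_0(G_C)$ is trivial if $c(C) \leq 2$, and has order $p$ otherwise.
\end{prop}

\begin{proof}
Consider the linear forms on $\wedge^2 V$ defined by
\[ \alpha(v \wedge v') = xy' - x'y, \qquad \gamma_i(v \wedge v') = u_it'_i - u'_it_i.\]
The subspace $S$ is given by the equations $\alpha = \gamma_1 = \dots = \gamma_m$. Let $U = C \oplus \FF_p^m$. One has
\[ \wedge^2 V = \FF_p\, (e \wedge f) \oplus \bigoplus_{i=1}^m (C \wedge \varepsilon_i) \oplus N, \qquad N = (e \wedge U) \oplus (f \wedge U) \oplus \wedge^2 C \oplus \wedge^2 \FF_p^m.\]
The form $\alpha$ is nonzero on $e \wedge f$ and vanishes on the other summands. The form $\gamma_i$ is nonzero on $C \wedge \varepsilon_i$ and vanishes on the other summands. It follows that $\alpha : S \to \FF_p$ is surjective, with kernel
\[ S_0 = N \oplus \bigoplus_{i=1}^m \{ u \wedge \varepsilon_i \mid u \in C,\ u_i = 0\}.\]
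This kernel is spanned by decomposable elements, so $S_0 \subseteq S_{\dec}$. By Proposition \ref{prop:formula}, the multiplier is trivial if $S$ contains an element $v \wedge v'$ on which $\alpha$ is nonzero, and has order $p$ otherwise.

If there is such an element, then $u_it'_i - u'_it_i \neq 0$ for every $i$. The supports of $u$ and $u'$ thus cover $\{1,\dots,m\}$, and $c(C) \leq 2$. Conversely, let $u,u' \in C$ satisfy $(u_i,u'_i) \neq (0,0)$ for every $i$. Choose $t_i,t'_i$ with $u_it'_i - u'_it_i = 1$. Then $(1,0,u,t) \wedge (0,1,u',t')$ lies in $S$, and $\alpha$ takes the value $1$ on it.
\end{proof}

\section{The Grunwald problem}

\subsection{Local conditions}

Let $k$ be a number field. We write $\Gamma_L$ for the absolute Galois group of a field $L$, and for each place $v$ of $k$ we fix an embedding of $\Gamma_v = \Gamma_{k_v}$ in $\Gamma_k$. All morphisms from these groups are assumed to be continuous.

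\begin{defin}
\label{defin:grunwald}
A finite group $G$ has the Grunwald property over $k$ if, for every finite set $T$ of places and every family of morphisms $\rho_v : \Gamma_v \to G$ ($v \in T$), there is a surjective morphism $\rho : \Gamma_k \to G$ whose restriction to $\Gamma_v$ is conjugate to $\rho_v$ for all $v \in T$.
\end{defin}

In the rest of this section $k$ contains $\mu_p$, and we fix a generator of $\mu_p$. For an extension $L$ of $k$, let
\[ H_L = \Hom(\Gamma_L,\FF_p) = L^\times/L^{\times p},\]
written additively, and let $H_v = H_{k_v}$. The cup product of $a,b \in H_L$ is the symbol $(a,b) \in \Br(L)[p]$. We use the following facts from Kummer theory and class field theory (see \cite[Ch. XIII, XIV]{Ser} and \cite[Ch. VII, VIII]{NSW}).
\begin{itemize}
\item One has $(a,b) = 0$ if and only if $b$ is a norm from $L[X]/(X^p-a)$. Every Brauer class split by $L(a^{1/p})$ is of the form $(a,b)$.
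\item The dimension of $H_v$ is $2 + [k_v:\QQ_p]$ if $v | p$, is $2$ at the other finite places, and is at most $1$ at the infinite places. At a finite place the symbol is a perfect pairing with values in $\Br(k_v)[p] \simeq \FF_p$. At every place, $\Br(k_v)[p]$ is split by any field extension of degree $p$.
\item A class in $\Br(k)$ is determined by its local invariants. Almost all of them vanish, and their sum is zero.
\item For a finite set $T$, the map $H_k \to \prod_{v \in T} H_v$ is surjective, by weak approximation.
\end{itemize}
We put $d(k) = \max_v \dim H_v = 2 + \max_{v|p} [k_v:\QQ_p]$.

Let $C$ be a code, and let $V,W$ be as in Definition \ref{defin:GC}. A morphism $\varphi : \Gamma_L \to V$ is the same as a quadruple
\[ (a,b,r,s) \in H_L \times H_L \times (C \otimes H_L) \times H_L^m.\]

\begin{lemm}
\label{lemm:lift}
The morphism $\varphi$ lifts to $G_C$ if and only if
\begin{equation}
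\label{eq:symbols}
(a,b) = (r_i,s_i) \qquad \text{for } 1 \leq i \leq m.
\end{equation}
\end{lemm}

\begin{proof}
A map $\sigma \mapsto (\varphi(\sigma),w(\sigma))$ is a morphism if and only if
\[ w(\sigma\tau) - w(\sigma) - w(\tau) = \beta(\varphi(\sigma),\varphi(\tau)).\]
The $i$-th coordinate of the right hand side is a cocycle representing $(a,b) - (r_i,s_i)$.
\end{proof}

For a morphism $\rho : \Gamma_L \to G_C$, we denote by $A(\rho)$ the class $(a,b)$ attached to its projection to $V$. It only depends on the conjugacy class of $\rho$.

\begin{prop}
\label{prop:local}
Let $v$ be a place of $k$. If $\dim H_v < c(C)$, then $A(\rho_v) = 0$ for every $\rho_v : \Gamma_v \to G_C$. If $v$ is finite and $\dim H_v \geq c(C)$, there is a morphism $\rho_v$ with $A(\rho_v) \neq 0$.
\end{prop}

\begin{proof}
If $A(\rho_v) \neq 0$, then all the $r_i$ are nonzero by \eqref{eq:symbols}, and $c(C) \leq \dim H_v$ by \eqref{eq:critical}. For the second point, choose $r \in C \otimes H_v$ with all coordinates nonzero, and $a,b$ with $(a,b) \neq 0$. As the symbol is perfect, each equation \eqref{eq:symbols} can be solved for $s_i$.
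\end{proof}

\subsection{Global approximation}

We need a classical property of symbols.

\begin{lemm}
\label{lemm:approx}
Let $A \in \Br(k)[p]$ and $r \in H_k$. Let $T$ be a finite set of places, and for $v \in T$ let $s_v \in H_v$ satisfy $A_v = (r,s_v)$. Assume that $r$ is nonzero in $H_v$ for every $v \notin T$ with $A_v \neq 0$. Then there exists $s \in H_k$, with image $s_v$ for all $v \in T$, such that $A = (r,s)$.
\end{lemm}

\begin{proof}
The hypotheses imply that $r$ is nonzero in $H_v$ at every place where $A_v \neq 0$. If $r = 0$, then $A = 0$, and any $s$ with the required images will do. Otherwise let $L = k(r^{1/p})$. This field splits $A$ at every place, hence globally, so $A = (r,s_0)$ for some $s_0 \in H_k$. For $v \in T$ one has $(r,s_v-s_0) = 0$. Thus $s_v - s_0$ is the class of the norm of some $z_v \in (L \otimes_k k_v)^\times$. If $z \in L^\times$ is close enough to all the $z_v$, the sum of $s_0$ and of the class of $N_{L/k}(z)$ has the required properties.
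\end{proof}

The next result completes the proof of Theorem \ref{thm:code}.

\begin{theor}
\label{thm:grunwald}
The Grunwald property over $k$ fails for $G_C$ if and only if $3 \leq c(C) \leq d(k)$.
\end{theor}

\begin{proof}
Assume first that $3 \leq c(C) \leq d(k)$. Let $T$ be the set of places above $p$, and let $v_0 \in T$ satisfy $\dim H_{v_0} = d(k)$. By Proposition \ref{prop:local}, there is a morphism $\rho_{v_0}$ with $A(\rho_{v_0}) \neq 0$. Take $\rho_v$ trivial at the other places of $T$. Suppose that $\rho : \Gamma_k \to G_C$ has these restrictions, up to conjugacy. For $v \notin T$ one has $\dim H_v \leq 2 < c(C)$, so $A(\rho)$ vanishes at $v$. The class $A(\rho)$ then has exactly one nonzero local invariant, which is impossible.

Assume now that $c(C) \leq 2$ or $c(C) > d(k)$, and let $(\rho_v)_{v \in T}$ be given. We may enlarge $T$ so that it contains the infinite places. For each $g \in G_C$, we also add a new finite place, with the unramified morphism sending the Frobenius to $g$. It is then enough to find a morphism $\rho$ with $\rho|_{\Gamma_v} = \rho_v$ for $v \in T$, as it will be surjective. Let $(a_v,b_v,r_v,s_v)$ be the projection of $\rho_v$ to $V$.

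We first construct $a,b \in H_k$ and $r \in C \otimes H_k$, with images $a_v,b_v,r_v$ for $v \in T$, such that all the $r_i$ are nonzero at every place $v \notin T$ where $(a,b)$ does not vanish.
\begin{itemize}
\item If $c(C) \leq 2$, choose any $a,b$ with the right images. The places outside $T$ where $(a,b)$ does not vanish form a finite set $T'$ of finite places. For $v \in T'$ one has $\dim H_v \geq 2$, so by \eqref{eq:critical} some $r_v \in C \otimes H_v$ has all its coordinates nonzero. Choose $r$ with image $r_v$ for all $v \in T \cup T'$.
\item If $c(C) > d(k)$, then $(a_v,b_v) = 0$ for $v \in T$ by Proposition \ref{prop:local}. Choose any $a$ and $r$ with the right images. Lemma \ref{lemm:approx}, applied to the zero class and to $a$, gives $b$ with the right images and $(a,b) = 0$.
\end{itemize}
For each $i$, Lemma \ref{lemm:approx} applied to $A = (a,b)$ and to $r_i$ now gives $s_i \in H_k$ with images $s_{v,i}$ and $(a,b) = (r_i,s_i)$. By Lemma \ref{lemm:lift}, the quadruple $(a,b,r,s)$ lifts to a morphism $\rho' : \Gamma_k \to G_C$. For $v \in T$, the morphisms $\rho'|_{\Gamma_v}$ and $\rho_v$ have the same projection to $V$. They therefore differ by a morphism from $\Gamma_v$ to the central subgroup $W$, that is, by an element of $H_v^m$. Multiplying $\rho'$ by a suitable element of $H_k^m$ gives $\rho$.
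\end{proof}

\begin{example}
Let $C \subset \FF_2^7$ be the image of $\FF_2^3$ under its seven nonzero linear forms. Any two vectors of $\FF_2^3$ are killed by one of these forms, so $c(C) = 3$. The group $G_C$ has order $2^{19}$, and some morphism $\Gamma_{\QQ_2} \to G_C$ does not extend to $\Gamma_\QQ$.
\end{example}

\section{Consequences for graphs}

\subsection{Colourings and flows}

Let $\Delta$ be a finite graph without loops, with $m \geq 1$ edges, which we orient arbitrarily. Its \textit{cut code} $C \subseteq \FF_p^m$ is the image of the map sending a function on the vertices to its differences along the edges. For an $\FF_p$-vector space $H$, the elements of $C \otimes H$ are obtained in the same way from functions with values in $H$. Such an element has all its coordinates nonzero exactly when the function is a proper colouring. Writing $\chi$ for the chromatic number, we get from \eqref{eq:critical} that
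\begin{equation}
\label{eq:chromatic}
c(C) \leq n \iff \chi(\Delta) \leq p^n.
\end{equation}
If $\Delta$ has no bridge, its cycle space $Z \subseteq \FF_2^m$ is also a code.

\begin{cor}
\label{cor:snark}
Let $\Delta$ be a bridgeless cubic graph, with cycle space $Z$. The following are equivalent:
\begin{enumerate}
\item $\Delta$ is $3$-edge-colourable;
\item $B_0(G_Z) = 0$;
\item $G_Z$ has the Grunwald property over $\QQ$;
\item $G_Z$ has the Grunwald property over every number field.
\end{enumerate}
\end{cor}

\begin{proof}
The elements of $Z \otimes H$ are the flows with values in $H$. Three nonzero elements of $\FF_2^2$ have sum zero if and only if they are distinct, so the first condition means that $c(Z) \leq 2$. By a theorem of Jaeger (\cite{Jae}), every bridgeless graph has a nowhere zero flow with values in $\FF_2^3$. Thus $c(Z) \leq 3 \leq d(k)$ for every $k$, and one concludes with Theorem \ref{thm:code}.
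\end{proof}

\begin{rema}
In Tait's formulation, the four colour theorem says that the first condition holds whenever $\Delta$ is planar. For the Petersen graph all four conditions fail; the group has order $2^{38}$.
\end{rema}

\subsection{Complexity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G \in \mathcal C_p$ be given by generating permutations. Derived subgroups, orders and membership can be computed in polynomial time for permutation groups (\cite{Seress}). One can thus compute bases of the $\FF_p$-vector spaces $V = G/[G,G]$ and $W = [G,G]$, and the matrix of $\omega$. By Proposition \ref{prop:formula}, $B_0(G)$ vanishes if and only if there are $\dim S$ pairs $(v,v')$ whose exterior products form a basis of $S$. Such a list is checked in polynomial time, so the first problem is in $\mathrm{NP}$.

For the lower bounds, we use that deciding whether a planar graph $\Delta$ is $3$-colourable is $\mathrm{NP}$-complete (\cite{GJS}). For a fixed $n \geq 2$, let $\Delta_n$ be obtained from $\Delta$ by adding $p^n - 3$ vertices, joined to each other and to all the vertices of $\Delta$. Then $\chi(\Delta_n) = \chi(\Delta) + p^n - 3$. Let $C_n$ be the cut code of $\Delta_n$. By \eqref{eq:chromatic},
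\[ c(C_n) \leq n \iff \chi(\Delta) \leq 3.\]
By Proposition \ref{prop:perm}, the permutation group $G_{C_n}$ is computed from $\Delta$ in polynomial time, and its orbits have $p^3$ elements.

Take $n = 2$. By Proposition \ref{prop:B0code}, one has $B_0(G_{C_2}) = 0$ if and only if $\Delta$ is $3$-colourable. This proves the first statement. As planar graphs are $5$-colourable, one has $\chi(\Delta_2) \leq p^2+2 \leq p^3$, and so $c(C_2) \leq 3 \leq d(k)$. By Theorem \ref{thm:grunwald}, the group $G_{C_2}$ has the Grunwald property over $k$ if and only if $\Delta$ is $3$-colourable. The second problem is therefore $\mathrm{NP}$-hard.

Take finally $n = d(k) \geq 3$. Then $\chi(\Delta_n) \geq p^3 - 2 > p^2$, so $c(C_n) \geq 3$. By Theorem \ref{thm:grunwald}, the group $G_{C_n}$ has the Grunwald property if and only if $c(C_n) > n$, that is, if and only if $\Delta$ is not $3$-colourable. The second problem is therefore $\mathrm{coNP}$-hard.
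\end{proof}

\begin{rema}
Unless $\mathrm{NP} = \mathrm{coNP}$, neither the Grunwald property nor its failure has certificates which can be checked in polynomial time.
\end{rema}

\section{Case of a general affine scheme $Y$}

Let $Y$ be given by finitely many polynomial equations over $\ZZ$. Introduce a new variable for each multiplication needed to evaluate them. This does not change $Y$ up to isomorphism, and allows us to assume that $Y \subseteq \mathbb A^n_\ZZ$ is defined by equations
\[ \lambda_j(1,t)\,\mu_j(1,t) = \nu_j(1,t), \qquad 1 \leq j \leq m,\]
where $t = (t_1,\dots,t_n)$, and $\lambda_j,\mu_j,\nu_j$ are linear forms in $n+1$ variables with integer coefficients, possibly zero.

Let $U$ be the free $\ZZ$-module with basis $z_0,\dots,z_n,g_1,\dots,g_m,h_1,\dots,h_m$, and let $V = \ZZ e \oplus \ZZ f \oplus U$. Define two linear maps from $\ZZ^{n+1}$ to $U$ by
\begin{align*}
\Phi(\alpha,t) &= \alpha z_0 + \sum_{i=1}^n t_i z_i + \sum_{j=1}^m \big(\lambda_j(\alpha,t)\, g_j + \nu_j(\alpha,t)\, h_j\big),\\
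\Psi(\alpha,t) &= \alpha z_0 + \sum_{i=1}^n t_i z_i + \sum_{j=1}^m \big(\alpha\, g_j + \mu_j(\alpha,t)\, h_j\big).
\end{align*}
Let $N \subseteq \wedge^2 U$ be spanned by the exterior products of two basis vectors, except for $z_0 \wedge z_i$ ($1 \leq i \leq n$) and $g_j \wedge h_j$ ($1 \leq j \leq m$). Let $S \subseteq \wedge^2 V$ be the module of the elements
\begin{equation}
\label{eq:xi}
\xi = \alpha\, e \wedge f + \Phi(\alpha,t) \wedge f + e \wedge \Psi(\alpha,t') + P, \qquad \alpha \in \ZZ,\quad t,t' \in \ZZ^n,\quad P \in N.
\end{equation}
The parameters $\alpha,t,t',P$ are among the coordinates of $\xi$, so $S$ is a direct summand. In particular $W = \wedge^2 V/S$ is free. For a commutative ring $R$, the kernel $S_R$ of $\wedge^2 V_R \to W_R$ is described by \eqref{eq:xi} with parameters in $R$. We view $\alpha$ as a linear form on $S_R$.

\begin{defin}
Choose a bilinear map $\beta : V \times V \to W$ such that $\beta(v,v') - \beta(v',v)$ is the class of $v \wedge v'$. Let $G_Y$ be the group scheme whose group of $R$-points is $G(\beta \otimes R)$.
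\end{defin}

Such a map exists: order a basis of $V$, and for basis vectors $v,v'$ let $\beta(v,v')$ be the class of $v \wedge v'$ if $v < v'$, and zero otherwise.

\begin{prop}
\label{prop:ideal}
Let $R$ be a commutative ring, and let $I_R$ be the ideal generated by the values of $\alpha$ on the decomposable elements of $S_R$.
\begin{enumerate}
\item The form $\alpha$ induces an isomorphism $S_R/(S_R)_{\dec} \simeq R/I_R$.
\item There is a decomposable element $\xi \in S_R$ with $\alpha(\xi) \in R^\times$ if and only if $Y(R) \neq \emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
The form $\alpha : S_R \to R$ is surjective. Its kernel is generated by the elements $\Phi(0,t) \wedge f$, the elements $e \wedge \Psi(0,t')$, and the basis of $N$. All of them are decomposable elements of $S_R$, which gives the first point.

Let $\xi = v \wedge v'$. Its coefficient on $e \wedge f$ is the determinant of the projections of $v,v'$ to $Re \oplus Rf$. If this is a unit, an invertible linear change of the pair $(v,v')$ shows that $\xi$ is a unit multiple of
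\[ (e+X) \wedge (f+X') = e \wedge f + X \wedge f + e \wedge X' + X \wedge X',\]
for some $X,X' \in U_R$. This element lies in $S_R$ if and only if $X = \Phi(1,t)$ and $X' = \Psi(1,t')$ for some $t,t' \in R^n$, and $X \wedge X' \in N_R$. The coefficients of $\Phi(1,t) \wedge \Psi(1,t')$ on $z_0 \wedge z_i$ and on $g_j \wedge h_j$ are respectively
\[ t'_i - t_i \qquad \text{and} \qquad \lambda_j(1,t)\,\mu_j(1,t') - \nu_j(1,t).\]
They all vanish exactly when $t = t'$ is a point of $Y(R)$.
\end{proof}

Applying this to $R = \FF_p$ and using Proposition \ref{prop:formula}, we get the first assertion of Theorem \ref{thm:universal}.

\begin{theor}
The group $B_0(G_Y(\FF_p))$ is trivial if $Y(\FF_p) \neq \emptyset$, and has order $p$ otherwise.
\end{theor}

\begin{example}
If $Y$ is defined by $t^3 = 2$, then $B_0(G_Y(\FF_p)) \neq 0$ exactly when $2$ is not a cube modulo $p$. This set of primes is not described by congruences, even up to finitely many exceptions.
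\end{example}

\section{The case of infinite groups}

The group $G_Y(\ZZ)$ is finitely generated and of class two, and its abelianization is the free module $V$.

\begin{prop}
\label{prop:Z}
The group $\widetilde B_0(G_Y(\ZZ))$ is cyclic. It is finite if and only if $Y(\QQ) \neq \emptyset$.
\end{prop}

\begin{proof}
By Propositions \ref{prop:formula} and \ref{prop:ideal}, this group is $\ZZ/I_\ZZ$. Every decomposable element of $S_\QQ$ has a nonzero multiple which is a decomposable element of $S$. Thus $I_\ZZ \neq 0$ if and only if $\alpha$ is nonzero on some decomposable element of $S_\QQ$. By Proposition \ref{prop:ideal} for $R = \QQ$, this means that $Y(\QQ) \neq \emptyset$.
\end{proof}

In the last statement, a finitely generated group of class two with torsion-free abelianization is given through its commutator map $\omega : \wedge^2 \ZZ^n \to W$, which determines $\widetilde B_0$. We use that $\ZZ_{(\ell)}$ is a diophantine subset of $\QQ$, with a definition which can be computed from the prime $\ell$. This goes back to Robinson (\cite{Rob}); see also \cite[\S 2]{Koe}.

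\begin{theor}
There is an algorithm computing $\widetilde B_0$ for these groups if and only if there is an algorithm deciding whether a system of polynomial equations has a rational solution.
\end{theor}

\begin{proof}
The direct implication follows from Proposition \ref{prop:Z}, since $G_Y$ is computed from the equations of $Y$.

Assume conversely that the existence of rational solutions is decidable. Let $V = \ZZ^n$ and $S = \ker \omega$. We claim that, given a subgroup $S' \subseteq S$, one can decide whether there are $v,v' \in V$ with $v \wedge v' \in S \smallsetminus S'$.

Compute a basis $s_1,\dots,s_r$ of $S$ and integers $d_i \geq 0$ such that $S' = \bigoplus d_i \ZZ s_i$. Let $\mathcal L$ be a nonempty finite set of primes which contains the prime factors of the nonzero $d_i$. The map $S/S' \to \prod_{\ell \in \mathcal L} (S/S') \otimes \ZZ_{(\ell)}$ is injective. Hence a pair $(v,v')$ as above satisfies
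\begin{equation}
\label{eq:localized}
v,v' \in V \otimes \ZZ_{(\ell)}, \qquad v \wedge v' \in (S \otimes \ZZ_{(\ell)}) \smallsetminus (S' \otimes \ZZ_{(\ell)})
\end{equation}
for some $\ell \in \mathcal L$. Conversely, multiplying a solution of \eqref{eq:localized} by a suitable integer prime to $\ell$ gives a pair as above. The second condition in \eqref{eq:localized} says that $v \wedge v' = \sum y_i s_i$ with $y_i \in \ZZ_{(\ell)}$, and that $y_i \notin d_i\ZZ_{(\ell)}$ for some $i$. When $d_i = 0$, this last condition means that $y_i w = 1$ for some $w \in \QQ$. When $d_i \neq 0$, it means that $\ell y_i w = d_i$ for some $w \in \ZZ_{(\ell)}$. We are thus reduced to finitely many systems of equations over $\QQ$, which proves the claim.

Start now from $S' = 0$. As long as $S \smallsetminus S'$ contains a decomposable element, find one by enumeration and replace $S'$ by the subgroup generated by $S'$ and this element. As $S$ is finitely generated the process stops, and at that point $S' = S_{\dec}$. By Proposition \ref{prop:formula}, one then has $\widetilde B_0 \simeq S/S'$.
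\end{proof}

\end{document}
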